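\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Difference of a Hauptmodul for $\Gamma_0(N)$ as a Borcherds lift:\\ a proof without product expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F03; 11F27}
\keywords{Borcherds lift; Hauptmodul; regularized theta-lift; Weil representation}

\begin{abstract}
We give a short proof of Ye's theorem that the difference of a Hauptmodul for a genus zero group $\Gamma_0(N)$ is a Borcherds lift of type $(2,2)$. The proof starts from the definition of the theta-lift and treats all levels at once. Its tools are Poisson summation, Green's formula and Liouville's theorem. It uses no product expansions, Weyl vectors or replication formulas.
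\end{abstract}
\maketitle

\section{Introduction}

Borcherds \cite{bor} attaches to a weakly holomorphic modular form $F$ for a Weil representation a regularized theta integral $\Phi(z,F)$, and shows that this integral is essentially the logarithm of the absolute value of a meromorphic modular form $\Psi(z,F)$, the Borcherds lift of $F$. The basic example in signature $(2,2)$ is
\[
\Phi(z,j-744)=-4\log|j(z_1)-j(z_2)|.
\]
Identities of this kind allow one to factor CM values of differences of modular functions. Yang and Yin \cite{yy} used them to reprove the Gross--Zagier formula for singular moduli and to prove a conjecture of Yui and Zagier in level $2$.

Suppose that $X_0(N)$ has genus zero. A Hauptmodul for $\Gamma_0(N)$ is an isomorphism $\pi_N:X_0(N)\to\mathbb{P}^1(\C)$ with $\pi_N(\tau)=q^{-1}+O(1)$ at $i\infty$, where $q=e(\tau)=\exp(2\pi i\tau)$. It is unique up to an additive constant. Our purpose is to give a simple proof of the following result \cite[Theorem 1.4]{ye}. The notation is recalled in Section~2.

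\begin{Theorem}[Ye]\label{main}
Let $N\geq1$ be such that $\Gamma_0(N)$ has genus zero, and let $\pi_N$ be any Hauptmodul for it. There is a weakly holomorphic modular function $F_N$ for the Weil representation of $\SL_2(\Z)$ attached to the lattice $\smat{\Z}{\Z}{N\Z}{\Z}$ whose Borcherds lift of type $(2,2)$ is $\pi_N(z_1)-\pi_N(z_2)$.

More precisely, $F_N$ is invariant under $\Gamma_0(N)\times\Gamma_0(N)$, its only polar term is $q^{-1}\phi_{0,0}$, its $\phi_{0,0}$-component has no constant term, and
\begin{equation}\label{goal}
\Phi(z,F_N)=-4\log|\pi_N(z_1)-\pi_N(z_2)|\qquad\text{whenever }z_1\notin\Gamma_0(N)z_2.
\end{equation}
\end{Theorem}

It is easy to find an input for which the two sides of \eqref{goal} have the same singularities on $\HH^2$. The difficulty lies at the cusps, because $Y_0(N)\times Y_0(N)$ carries nonconstant modular units when $N>1$; see \cite{bk,yy}. Ye deals with it by computing the order of the Borcherds product at every cusp. This takes an explicit formula for induced forms, a basis of invariants of the Weil representation, a separate treatment of $N=4$, an identity for constant terms that combines a case-by-case check with Serre duality, and the determination of the Weyl chambers and Weyl vectors.

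There are other approaches. Scheithauer \cite{sch} treated squarefree $N$ by means of the twisted denominator identities of the Monster Lie algebra. Carnahan \cite{car} proved a result of the same kind for completely replicable modular functions with integer coefficients. He obtains a product from equivariant Hecke operators and compares it with Borcherds' product, so this route needs both Borcherds' product theorem and the complete replicability of the Hauptmodul. For prime $N$, Angelantonj, Florakis and Pioline \cite{afp} evaluated closely related integrals using Niebur--Poincar\'e series.

Our observation is that the orders at the cusps never have to be computed. As $z_1$ approaches a cusp, the theta-lift grows linearly in the height, and \emph{the slope does not depend on $z_2$}, because the binary form $|az_2+b|^2/\operatorname{Im}z_2$ has determinant $1$ for every $z_2$. The unknown slopes therefore cancel when we compare two values of $z_2$. Liouville's theorem then shows that the difference of the two sides of \eqref{goal} does not depend on $z_2$. This difference is symmetric in $z_1$ and $z_2$, so it is constant.

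\begin{Remark}
The construction of the input in Lemma~\ref{input} is a case of the one in \cite[Section 3.1]{car}, where it is attributed to a suggestion of Borcherds. Lemma~\ref{harm} collects standard properties of theta-lifts (compare \cite[Section 6]{bor}, \cite[Chapter 4]{bru} and \cite[Section 2.2]{afp}), and we prove the case we need. Liouville's theorem, applied in one variable at a time, is also the last step of \cite{ye}. What we add is the cancellation argument above, which replaces both the computations at the cusps and the replication formulas.
\end{Remark}

Section~2 contains the definitions. In Section~3 we construct $F_N$ and prove two lemmas on its theta-lift. Theorem~\ref{main} is proved in Section~4.

\section{Review of Borcherds Lifts}

We follow the normalizations of \cite{yy,ye}. Write $\Gamma=\Gamma_0(N)$, $\tau=u+iv$, $z=(z_1,z_2)\in\HH^2$ and $z_n=x_n+iy_n$.

\subsection{The Lattice and the Weil Representation}
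Give $M_2(\Q)$ the quadratic form $\det$, which has signature $(2,2)$. Our lattice and its dual are
\[
L=\begin{pmatrix}\Z&\Z\\N\Z&\Z\end{pmatrix},\qquad
L'=\begin{pmatrix}\Z&N^{-1}\Z\\\Z&\Z\end{pmatrix}.
\]
We identify $L'/L$ with $(\Z/N\Z)^2$ by $\smat abcd\mapsto(j,k)=(Nb,c)$, and we denote the standard basis of $\C[L'/L]$ by $\phi_{j,k}$. A weakly holomorphic modular function for the Weil representation is a sum $F=\sum f_{j,k}\phi_{j,k}$, holomorphic on $\HH$ and meromorphic at $i\infty$, such that
\begin{equation}\label{weil}
f_{j,k}(\tau+1)=e\Big(\frac{jk}{N}\Big)f_{j,k}(\tau),\qquad
f_{j,k}(-1/\tau)=\frac1N\sum_{j',k'}e\Big(-\frac{jk'+j'k}{N}\Big)f_{j',k'}(\tau).
\end{equation}
For $X\in L'$ we write $f_X$ for the component indexed by the class of $X$.

\subsection{The Siegel Theta Function}
For a real matrix $X=\smat abcd$ put $\xi=az_2+b$ and $\lambda=cz_2+d$, and define
\begin{equation}\label{RP}
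R_X=\frac{|\xi-z_1\lambda|^2}{y_1y_2},\qquad
P_X=R_X+2\det X=\frac{|\xi-x_1\lambda|^2}{y_1y_2}+\frac{y_1|\lambda|^2}{y_2}.
\end{equation}
The last equality holds because $\operatorname{Im}(\xi\bar\lambda)=y_2\det X$. It shows that $P_X$ is a positive definite quadratic form in $X$. Let $X^*$ be the adjugate of $X$. Since $\xi-z_1\lambda$ is the determinant with columns $X\binom{z_2}{1}$ and $\binom{z_1}{1}$, we have for $g_1,g_2\in\SL_2(\RR)$
\begin{equation}\label{equiv}
R_X(g_1z_1,g_2z_2)=R_{g_1^{-1}Xg_2}(z_1,z_2),\qquad R_X(z_2,z_1)=R_{X^*}(z_1,z_2).
\end{equation}
The components of the Siegel theta function are, for $\mu\in L'/L$,
\[
\theta_\mu(\tau,z)=\sum_{X\in\mu+L}K_X,\qquad
K_X=v\,e(\tau\det X)\,e^{-\pi vR_X}=v\,e(u\det X)\,e^{-\pi vP_X}.
\]
As functions of $\tau$ they satisfy the laws \eqref{weil} with all coefficients replaced by their complex conjugates. This is the usual consequence of Poisson summation \cite[Theorem 4.1]{bor}. Thus $F$ and $\theta$ transform under dual representations of $\SL_2(\Z)$.

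\subsection{Theta-lift and Borcherds Lift}
Let $\FF_T=\{\tau\in\HH:|u|\le\frac12,\ |\tau|\ge1,\ v\le T\}$. The theta-lift $\Phi(z,F)$ is the constant term at $s=0$ of the meromorphic continuation of
\begin{equation}\label{lift}
\lim_{T\to\infty}\int_{\FF_T}\sum_{\mu\in L'/L}f_\mu(\tau)\theta_\mu(\tau,z)\,\frac{du\,dv}{v^{2+s}}.
\end{equation}
Suppose that the polar coefficients of $F$ are integers and that $f_{0,0}$ has no constant term. The Borcherds lift $\Psi(z,F)$ is then the meromorphic function on $\HH^2$ that satisfies
\[
\Phi(z,F)=-4\log|\Psi(z,F)|
\]
away from the special divisors; see \cite[Theorem 13.3]{bor} and \cite[Theorem 2.1]{yy}. This relation determines $\Psi$ up to the usual constant of absolute value $1$. Hence \eqref{goal} says exactly that $\pi_N(z_1)-\pi_N(z_2)$ is the Borcherds lift of $F_N$. We prove \eqref{goal} directly, without using Borcherds' theorem that $\Psi$ exists.

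\section{Preliminary Results}

From now on $X_0(N)$ has genus zero. For $M\mid N$ the curve $X_0(M)$ is covered by $X_0(N)$, so it has genus zero too. Let $J_M=q^{-1}+O(q)$ be its Hauptmodul without constant term.

\begin{Lemma}\label{input}
There is a weakly holomorphic modular function $F_N=\sum f_{j,k}\phi_{j,k}$ for the Weil representation such that
\begin{enumerate}
\item $f_{0,0}=q^{-1}+O(q)$, $f_{j,0}=O(q)$ for $j\ne0$, and $f_{j,k}=O(1)$ for $k\neq0$;
\item $f_{gX}=f_{Xg}=f_{X^*}=f_X$ for all $X\in L'$ and $g\in\Gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A row vector $w\in(\Z/N\Z)^2$ of order $M$ can be written as $w=\frac NM(0,1)\gamma$ with $\gamma\in\SL_2(\Z)$. Put $G_w(\tau)=J_M(\gamma\tau)$. The coset $\Gamma_0(M)\gamma$ depends only on the bottom row of $\gamma$ modulo $M$, taken up to a unit factor. So $G_w$ is well defined, and
\begin{equation}\label{G}
G_w(g\tau)=G_{wg}(\tau)\quad(g\in\SL_2(\Z)),\qquad G_{\varepsilon w}=G_w\quad(\varepsilon\in(\Z/N\Z)^\times).
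\end{equation}
Define
\begin{equation}\label{def}
f_{j,k}=\frac1N\sum_{l\bmod N}e(-jl/N)\,G_{(k,l)},\qquad\text{so that}\qquad
G_{(k,l)}=\sum_{j\bmod N}e(jl/N)\,f_{j,k}.
\end{equation}
Under \eqref{def}, the relations $G_{(k,l)}(\tau+1)=G_{(k,k+l)}(\tau)$ and $G_{(k,l)}(-1/\tau)=G_{(l,-k)}(\tau)$ become the two laws \eqref{weil}.

If $k=0$, then $\gamma\in\Gamma_0(M)$ and $G_{(k,l)}=J_M=q^{-1}+O(q)$. If $k\ne0$, then $\gamma\notin\Gamma_0(M)$, so the cusp $\gamma(i\infty)$ is not the pole of $J_M$ and $G_{(k,l)}=O(1)$. This gives (1).

Each of the maps $X\mapsto gX$, $X\mapsto Xg$ and $X\mapsto X^*$ acts on $L'/L$ by $(j,k)\mapsto(\varepsilon j,\varepsilon^{-1}k)$, where $\varepsilon$ is a diagonal entry of $g$ or is $-1$. Since $G_{(\varepsilon^{-1}k,l)}=G_{(k,\varepsilon l)}$, we have $f_{\varepsilon j,\varepsilon^{-1}k}=f_{j,k}$. This gives (2).
\end{proof}

Write $\Phi(z_1,z_2)=\Phi(z,F_N)$, and let $U=\{z\in\HH^2:z_1\notin\Gamma z_2\}$.

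\begin{Lemma}\label{harm}
On $U$ the following hold.
\begin{enumerate}
\item $\Phi$ is symmetric in $z_1$ and $z_2$, and is $\Gamma$-invariant in each of them.
\item For fixed $z_2$, the function $\Phi+4\log|\pi_N(z_1)-\pi_N(z_2)|$ of $z_1$ is bounded near each point of $\Gamma z_2$.
\item $\Phi$ is harmonic in $z_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $c_X$ be the coefficient of $q^{-\det X}$ in $f_X$. Then $\int_{-1/2}^{1/2}f_XK_X\,du=c_Xv\,e^{-\pi vR_X}$. Taking $v=1$ gives $c_Xe^{-\pi R_X}\ll e^{-\pi P_X}$, and so
\begin{equation}\label{decay}
c_Xe^{-\pi vR_X}\ll e^{-\pi P_X}e^{-\pi(v-1)R_X},
\end{equation}
with a constant depending only on $N$. By Lemma~\ref{input}(1), $c_X=1$ for $X\in\Gamma$, while $c_X=0$ for all other $X$ of positive determinant and for $X=0$. Hence if $c_X\ne0$, then $R_X\ge P_X-2$, and $R_X$ vanishes only when $X\in\Gamma$ and $z_1=Xz_2$. On a compact subset of $U$, the $R_X$ with $c_X\neq0$ therefore have a common positive lower bound.

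By \eqref{decay}, the limit \eqref{lift} now exists locally uniformly for $(z,s)\in U\times\C$, and we may put $s=0$. We obtain
\begin{equation}\label{series}
\Phi=\sum_{X\in L'}\Phi_X,\qquad
\Phi_X=\int_{\FF_1}f_XK_X\,\frac{du\,dv}{v^2}+c_X\int_1^\infty e^{-\pi vR_X}\,\frac{dv}{v}.
\end{equation}
Since $\FF_1$ is compact and lies in $v\ge\frac12$, we also have, with a constant depending only on $N$,
\begin{equation}\label{bound}
\Phi_X\ll e^{-\pi P_X/2}\qquad\text{whenever }P_X\ge3.
\end{equation}

(1) This follows from \eqref{series}, \eqref{equiv} and Lemma~\ref{input}(2).

(2) Let $p\in\Gamma z_2$ have a stabilizer of order $2n$ in $\Gamma$. Then $\pi_N(z_1)-\pi_N(z_2)$ vanishes to order $n$ at $z_1=p$, and exactly $2n$ matrices $X\in\Gamma$ satisfy $Xz_2=p$. For each of them
\[
\Phi_X=-\log R_X+O(1)=-2\log|z_1-p|+O(1).
\]
The rest of the series \eqref{series} is bounded near $p$ by \eqref{bound}.

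(3) Let $\Delta=y_1^2(\partial_{x_1}^2+\partial_{y_1}^2)$, and put $m=\det X$. By \eqref{RP},
\[
P_X=\frac{A(x_1^2+y_1^2)+Bx_1+C}{y_1},
\]
where $A,B,C$ do not depend on $z_1$ and $4AC-B^2=4m^2$. Hence $\Delta P_X=2P_X$ and $y_1^2|\nabla_{z_1}P_X|^2=P_X^2-4m^2$, so that
\[
\Delta K_X=\big(\pi^2v^2(P_X^2-4m^2)-2\pi vP_X\big)K_X=v^2(\partial_u^2+\partial_v^2)K_X.
\]
Let $I_T$ be the integral in \eqref{lift} with $s=0$ and $T>1$. By this identity and Green's formula, and because each $f_\mu$ is harmonic, $\Delta I_T$ is the integral over $\partial\FF_T$ of the $1$-form $\sum_\mu(f_\mu\,{*d\theta_\mu}-\theta_\mu\,{*df_\mu})$. This form is $\SL_2(\Z)$-invariant, so only the top edge contributes:
\[
\Delta I_T=\int_{-1/2}^{1/2}\sum_\mu(f_\mu\partial_v\theta_\mu-\theta_\mu\partial_vf_\mu)\Big|_{v=T}du
=\sum_{X\in L'}c_X\big(1-\pi T(R_X+4\det X)\big)e^{-\pi TR_X}.
\]
By \eqref{decay} this tends to $0$ locally uniformly on $U$ as $T\to\infty$. Also $I_T\to\Phi$ locally uniformly. So $\Delta\Phi=0$ in the sense of distributions, and the continuous function $\Phi$ is harmonic in $z_1$.
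\end{proof}

The next lemma is all that we need to know about the cusps.

\begin{Lemma}\label{cusp}
For each $\sigma\in\SL_2(\Z)$ there is a constant $\kappa_\sigma$, independent of $z_2$, such that for every fixed $z_2$
\[
\Phi(\sigma z_1,z_2)=\kappa_\sigma y_1+O(1)\qquad\text{as }y_1\to\infty,
\]
uniformly in $x_1$. For $\sigma=1$ the error term is $o(1)$.
\end{Lemma}

\begin{proof}
The form $|az_2+b|^2/y_2$ in $(a,b)$ has determinant $1$. So for a translate $S$ of a lattice $t\Z^2$ in $\RR^2$, Poisson summation gives, uniformly in the translate,
\begin{equation}\label{poisson}
\vartheta_S(r):=\sum_{(a,b)\in S}e^{-\pi r|az_2+b|^2/y_2}=\frac{1}{t^2r}+O(r)\qquad\text{as }r\to0^+.
\end{equation}

Write the elements of $L'$ as $\sigma X$, where $X\in\sigma^{-1}L'\subset N^{-1}M_2(\Z)$. By \eqref{equiv}, the values of $R_{\sigma X}$ and $P_{\sigma X}$ at $(\sigma z_1,z_2)$ are those of $R_X$ and $P_X$ at $(z_1,z_2)$. We split the series \eqref{series} according to the bottom row of $X$.

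If the bottom row is nonzero, then $\lambda$ is a nonzero element of the lattice $N^{-1}(\Z z_2+\Z)$. By \eqref{RP}, all these $X$ have $P_X\ge3$ once $y_1$ is large. Apply \eqref{bound}, and sum over the top row using \eqref{poisson} with $r=1/(2y_1)$. The total contribution is
\[
\ll y_1\sum_{\lambda\ne0}e^{-\pi y_1|\lambda|^2/(2y_2)}=o(1).
\]

If $X=\smat ab00$, then $\det X=0$ and $R_X=|az_2+b|^2/(y_1y_2)$. The pairs $(a,b)$ that occur form finitely many cosets $S$ of $N\Z^2$. Since $NM_2(\Z)\subset L$, the function $f_{\sigma X}$ and its constant term $c_{\sigma X}$ depend only on $S$. Call them $f_S$ and $c_S$. The coset $S$ contributes
\[
\int_{\FF_1}f_S(\tau)\,\vartheta_S(v/y_1)\,\frac{du\,dv}{v}+c_S\int_{1/y_1}^\infty\vartheta_S(r)\,\frac{dr}{r},
\]
where the second term is absent if $c_S=0$. By \eqref{poisson} the first term is $N^{-2}y_1\int_{\FF_1}f_S\,v^{-2}du\,dv+o(1)$. If $c_S\ne0$, then $0\notin S$, because $f_{0,0}$ has no constant term. Then $\vartheta_S(r)$ decays exponentially as $r\to\infty$, and by \eqref{poisson} the second term is $N^{-2}c_Sy_1+O(1)$. Neither coefficient of $y_1$ involves $z_2$, which proves the first assertion.

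For $\sigma=1$ each $f_S$ is one of the $f_{j,0}$. So every $c_S$ vanishes by Lemma~\ref{input}(1), and all the error terms are $o(1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F_N$ from Lemma~\ref{input}. It remains to show that the function
\[
H(z_1,z_2)=\Phi(z_1,z_2)+4\log|\pi_N(z_1)-\pi_N(z_2)|
\]
vanishes on $U$. Fix $z_2,z_2'\in\HH$ and consider
\[
D(z_1)=H(z_1,z_2)-H(z_1,z_2')
=\Phi(z_1,z_2)-\Phi(z_1,z_2')+4\log\left|\frac{\pi_N(z_1)-\pi_N(z_2)}{\pi_N(z_1)-\pi_N(z_2')}\right|.
\]
By Lemma~\ref{harm}, $D$ is a harmonic function on $X_0(N)$ minus a finite set, and it is bounded near every point of $Y_0(N)$. It is also bounded near every cusp. Indeed, the terms $\kappa_\sigma y_1$ of Lemma~\ref{cusp} cancel, and the quotient inside the logarithm has a finite nonzero limit because $\pi_N$ is injective on $X_0(N)$.

Isolated singularities of bounded harmonic functions are removable, and $X_0(N)$ is compact, so $D$ is constant. At $i\infty$ the quotient tends to $1$ and the error in Lemma~\ref{cusp} is $o(1)$. Hence $D=0$.

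Thus $H$ does not depend on $z_2$. It is symmetric by Lemma~\ref{harm}(1), so it does not depend on $z_1$ either. Finally, Lemma~\ref{cusp} and $\pi_N=q^{-1}+O(1)$ give
\[
H=(\kappa_1+8\pi)y_1+o(1)\qquad\text{as }y_1\to\infty,
\]
and the only constant of this form is $0$.
\end{proof}

\begin{Remark}
The applications in \cite{ye} depend on the particular input used there, so we note that it is the same as ours. Both inputs have property (1) of Lemma~\ref{input}; for Ye's, see \cite[Lemmas 3.3 and 3.4]{ye}. This property determines the input, as is also observed in \cite[Section 3.1]{car}. To see it, apply the second formula of \eqref{def} to the difference of two such inputs. The resulting functions $G_w$ satisfy the first relation of \eqref{G} and are bounded at $i\infty$. So they are holomorphic on $X(N)$, hence constant, and the constant depends only on the $\SL_2(\Z)$-orbit of $w$. Every orbit contains a vector $(0,l)$, and there the constant is $0$.
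\end{Remark}

\begin{Example}
Let $N=p\in\{2,3,5,7,13\}$. Then \eqref{def} gives
\[
f_{0,0}=\frac{J_1+(p-1)J_p}{p},\qquad f_{j,0}=\frac{J_1-J_p}{p}\quad(j\neq0).
\]
The function $J_p=(\eta(\tau)/\eta(p\tau))^{24/(p-1)}+\frac{24}{p-1}$ takes the value $\frac{24}{p-1}$ at the cusp $0$. So for $k\ne0$ the constant term of $f_{j,k}$ is $\frac{24}{p-1}$ if $j=0$, and is $0$ otherwise. These are the constants that enter the Gross--Zagier type formulas of \cite{ye}.
\end{Example}

\end{document}
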